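\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\t{\mathbf{t}}
\def\s{\mathbf{s}}
\def\bt{\boldsymbol{\tau}}
\def\M{\overline{\mathcal{M}}}
\def\F{\mathcal{F}}
\def\J{\mathcal{J}}
\def\O{\mathcal{O}}
\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\newcommand{\db}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{prop*}{Proposition}

\begin{document}
\title{Reconstructing quantum K-invariants from primary invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express all $g=1$ descendant quantum K-invariants, ordinary or permutation-equivariant, by a residue formula that involves only $g=0$ invariants and $g=1$ primary invariants. For every $g\geq2$, we reconstruct the permutation-equivariant descendant potential from $g=0$ invariants and finitely many primary potentials.
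\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex projective variety, and let $K=K^0(X)\otimes\C$ be its topological K-group. On the moduli space $\M_{g,n}(X,d)$ of stable maps we have Lee's virtual structure sheaf $\O^{vir}$ \cite{Lee}, the evaluation maps $ev_i$, the cotangent lines $L_i$ and the Hodge bundle $\E$. Let $h\in S_n$ have cycles $c=1,\dots,l$ of lengths $r_c$, and let $\phi_c$ be vector bundles on $X$. Following Givental \cite{perm9}, put
\begin{multline*}
\left\langle[\phi_1q^{k_1}]_{r_1},\dots,[\phi_lq^{k_l}]_{r_l}\right\rangle_{g,d}\\
=\frac1{r_1\cdots r_l}\str_hH^*\Big(\M_{g,n}(X,d),\ \O^{vir}\otimes\bigotimes_c\bigotimes_{i\in c}ev_i^*\phi_c\otimes L_i^{k_c}\Big).
\end{multline*}
We call $r$ the \emph{slot} of $[f]_r$, and omit the brackets when $r=1$.

Let $\Lambda$ be a ring of power series over $\C$ in the Novikov monomials $Q^d$ and in parameters, with finitely many of each positive degree. Let $\Lambda_n$ be the ideal of series of order at least $n$. The correlators are additive in each entry, and we extend them $\Lambda$-linearly. (The convention of \cite{perm9} is recovered by applying the Adams operation $\Psi^r$ to the scalars in slot $r$. Here $\Psi^r$ never acts on scalars.) An \emph{input} is a sum $\t=\sum_r[\t_r]_r$, where $\t_r$ is a Laurent series in $q$ with coefficients in $K\otimes\Lambda_1$, and only finitely many terms are nonzero modulo each $\Lambda_n$. The descendant potential is
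\[\F_g(\t)=\sum_{l,d}\frac{Q^d}{l!}\langle\underbrace{\t,\dots,\t}_{l}\rangle_{g,d}.\]
The \emph{primary potential} $F_g(\tau)$ is its restriction to inputs that do not depend on $q$. The \emph{ordinary} theory is the case $\t_r=0$ for $r\geq2$.

In cohomology, Dijkgraaf and Witten \cite{DW} write the $g=1$ descendant potential in terms of $g=0$ invariants and the $g=1$ primary potential. Tang gave a K-theoretic analog for the ordinary theory in \cite{T1}. It was extended to the permutation-equivariant theory of the point in \cite{T2}, and of all targets in \cite{T3}. These formulas still require $g=1$ invariants with a descendant at one marked point. For the ordinary $g=1$ theory of the point there is an algorithm of Lee and Qu \cite{LQ}. In higher genus, Chou, Herr and Lee \cite{CHL} pass to $g=0$ invariants of a different target, $Sym^{g+1}X$, and Amini, Chou, Herr and Lee \cite{ACHL} prove the permutation-equivariant string and dilaton equations.

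Our first theorem removes the last descendant from the $g=1$ formula.

\begin{thm}
For every input $\t$,
\[\F_1(\t)=-\sum_{\zeta^4=1\text{ or }\zeta^6=1}\Res_{z=\zeta}\ F_1\big(\bt(z);z\big)\,\frac{dz}z.\]
If $\t_r=0$ for $r\geq2$, then $\bt_r=0$ for $r\geq2$, and only ordinary invariants occur.
\end{thm}

The right-hand side is built from $F_1$ and $g=0$ invariants as follows.
\begin{enumerate}
\item
Let $\db{f_1,\dots,f_l}_g$ be the derivative of $\F_g$ at $\t$ in the directions $f_1,\dots,f_l$. We call $\t$ the \emph{background}, and write $L$ for the variable of an entry when $q$ is needed as a parameter. Let $\{\phi_\alpha\},\{\phi^\alpha\}$ be dual bases of $K$ for the pairing $(\phi,\psi)=\chi(X,\phi\otimes\psi)$. The J-function is
\[\J(\t)=1-q+\t_1(q)+\sum_\alpha\phi^\alpha\db{\frac{\phi_\alpha}{1-qL}}_0.\]
Let $R_a$ be the substitution $\t_j\mapsto\t_{aj}$, $Q^d\mapsto Q^{ad}$, and put $J_a(\t)=(R_a\J)(\t)|_{q=z^a}$.
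\item
The sequence $\bt(z)=(\bt_1(z),\bt_2(z),\dots)$ is the unique solution of
\begin{equation}\label{tau}
J_a(\bt(z))=J_a(\t),\qquad a=1,2,\dots.
\end{equation}
On the left, $\bt(z)$ is a primary input and $z$ is a scalar. We show that $\bt_r(z)$ is a Laurent polynomial in $z^r$ modulo each $\Lambda_n$.
\item
Let $\partial$ be the derivative in $\tau_1$ along $1\in K$. Put
\[\mathcal DF=F-\partial F+(\partial F)|_{\tau=0,\,Q=0},\qquad F_1(\tau;z)=\sum_{k\geq0}z^k\,\mathcal D^kF_1(\tau).\]
We show that $(1-z^4)(1-z^6)F_1(\tau;z)$ is a polynomial in $z$ of degree at most $9$.
\end{enumerate}

Our second theorem removes the descendants in all remaining genera.

\begin{thm}
For all $g\geq2$ and $\rho\geq1$ there is a number $B=B(g,\rho)$ with the following property. For every target with $\dim K=\rho$, the potential $\F_g(\t)$ is reconstructed from the $g=0$ invariants and the primary potentials $F_2,\dots,F_B$.
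\end{thm}

The bound $B$ does not depend on the degree or on the number of marked points. It is large, and we do not optimize it. Unlike Theorem 1, Theorem 2 uses genera above $g$, and it uses permutation-equivariant primary invariants even for ordinary $\t$. Proposition 3.2 shows that the splitting and string axioms cannot give a reconstruction within genus $\leq g$. This fails in the ordinary theory for every $g\geq2$, and in the permutation-equivariant theory for $g=4$.

Section 1 proves Theorem 1, without using the formulas of \cite{T1,T2,T3}. Section 2 works out the point target and compares the answer with \cite{T1,LQ}. Section 3 proves Theorem 2. The appendix solves \eqref{tau} by iteration.

\section{Proof of Theorem 1}

\subsection{Rational tails}

Let $h$ act on a moduli space, and let $V$ be an $h^r$-equivariant perfect complex. Its norm
\[\Nm_rV=V\otimes h^*V\otimes\cdots\otimes(h^{r-1})^*V\]
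is $h$-equivariant. Write $V_1\sim V_2$ if two $h$-equivariant classes give the same supertrace after multiplication by $\O^{vir}$ and any $h$-equivariant class. Suppose that $V$ is filtered, or is a sum of pieces permuted by $h^r$. Then $h$ permutes the terms in the expansion of $\Nm_rV$, and fixes only the norms of the $h^r$-invariant pieces. So the other terms can be dropped, and $\Nm_r$ is additive up to $\sim$, as in \cite{perm9}.

A \emph{tail} is a connected subcurve of arithmetic genus $0$ that meets the rest of the curve in one node. Its \emph{type} $\xi=(S,d')$ records its marked points and its degree, and its \emph{size} is $|S|+\deg d'$. We work over the smooth stack of stable curves with components labeled by degrees \cite{Cos}. There the types with $S\neq\emptyset$ define smooth divisors $D_\xi$ with normal crossings. The conormal bundle of $D_\xi$ is $L_+L_-$, where $L_-$ is the cotangent line to the tail at the node and $L_+$ is the other one.

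We use four standard comparisons of the form
\begin{equation}\label{compare}
L_i=\omega_i\otimes\O\Big(\sum_\xi D_\xi\Big),
\end{equation}
where $\xi$ runs over the \emph{allowed} types that contain $i$.
\begin{enumerate}
\item[(a)] $g=1$ and $\omega_i=\E$, which is the pullback of $L_i$ from $\M_{1,\{i\}}$. All tails are allowed.
\item[(b)] $g\geq2$ and $\omega_i$ is the pullback of $L_i$ from $\M_{g,\{i\}}(X,d)$. Tails of degree $0$ are allowed.
\item[(c)] $g=0$, one $h$-fixed marked point $\bullet$ is singled out, and $\omega_i=L_\bullet^{-1}$. Tails that do not contain $\bullet$ are allowed \cite{LP}.
\item[(d)] $g\geq2$ and $\omega_i$ is the ancestor line $\bar L_i$. It is pulled back from the space of stable curves by forgetting the map and the background points. Tails with only one non-background point are allowed \cite{perm7}.
\end{enumerate}
These isomorphisms are canonical, so they respect renumbering.

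In cases (a) and (b) we let inputs in slot $r$ depend on $z^{\pm r}$, where $z^r$ on a cycle $c$ stands for $\prod_{i\in c}\omega_i$. We also allow an extra factor $W$ in the correlators, which is a polynomial in the classes $\Psi^j\E^\vee$, $j\geq1$. We call $W$ a \emph{Hodge polynomial} and denote the resulting potential by $\F_g(\t\,|\,W)$. In $g=0$ correlators, $z$ is always a scalar. Define the Laurent polynomials in $q$
\[u_m(\phi q^k)=\sum_\alpha\phi^\alpha\db{\phi_\alpha\frac{L^{-km}-q^{km}}{1-qL},[\phi]_m}_0.\]

\begin{prop}
In each of the four cases, and for all $k\in\mathbb Z$,
\[\db{[\phi L^k]_r,\dots}_g-\db{[\phi\,\omega^k]_r,\dots}_g=\sum_{sm=r}\db{[R_su_m(\phi q^k)]_s,\dots}_g.\]
In case (b) only the degree $0$ part of $u_m$ is kept, and in case (d) only the term $m=1$. In cases (a) and (b), $\phi$ may be multiplied by a power of $z^r$.
\end{prop}

\begin{proof}
Let $(1\,2\cdots r)$ be the displayed cycle. Two allowed tails of a curve are nested or disjoint. By stability, a smaller tail has smaller size. Hence the divisors $D_\xi$ of a given size with $1\in S$ are disjoint.

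Put $A_j=\omega_1\otimes\O(\sum D_\xi)$, summing over allowed types of size $\geq j$ that contain $1$. Put $x_\xi=\O(-D_\xi)$. Telescoping from $A_0=L_1$ to $\omega_1$ gives
\[L_1^k-\omega_1^k=\sum_\xi A_j^k(1-x_\xi^k),\qquad j=\text{size of }\xi.\]
On $D_\xi$ we have $A_{j+1}=L_+$, by \eqref{compare} for the complement of the tail. Therefore $A_j=L_-^{-1}$ on $D_\xi$.

Now apply $\Nm_r$. Only the $h^r$-invariant types contribute. Let the $h$-orbit of such a type $\xi$ have length $s$, and write $r=sm$. The line bundle $x_\xi$ is $h^s$-equivariant, so $\Nm_rx_\xi=\Nm_sx_\xi^m$. By additivity and transversality,
\[\Nm_r(1-x_\xi^k)\sim\Nm_s(1-x_\xi^{km})\sim\O_D\cdot\Nm_s\frac{1-x_\xi^{km}}{1-x_\xi},\qquad D=\bigcap_{i=0}^{s-1}D_{h^i\xi}.\]
The types $h^i\xi$ have equal size. So $D$ parametrizes curves with $s$ disjoint tails, each containing $m$ points of our cycle. Multiplying by $\Nm_rA_j^k$, we find that $\xi$ contributes
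\[\O_D\cdot\Nm_s\frac{L_-^{-km}-L_+^{km}}{1-L_+L_-}.\]

By the gluing property of $\O^{vir}$ \cite{Lee}, its pullback to $D$ is the product of the virtual structure sheaves of the $s$ tails and of their complement, restricted to the $s$ diagonals. The product of the diagonals is a norm, so it expands as $\sum_\alpha\Nm_s\phi_\alpha\boxtimes\Nm_s\phi^\alpha$. Odd K\"unneth components drop out, because all other classes on a tail are even. The supertrace of $h$ on the product of the tails is the supertrace of $h^s$ on one tail.

It remains to count. A background cycle that meets the tails has some length $sj$. It leaves a $j$-cycle of $h^s$ on the first tail, in one of $s$ ways. Its weight $1/(sj)$ thus becomes $1/j$, and its input is $\t_{sj}$. The tails have total degree $sd'$. This is the substitution $R_s$. The weight $1/r$ of our cycle is the product of the weights $1/m$ and $1/s$ on the right-hand side.

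Finally, $\E$ restricts to the Hodge bundle of the complement. In cases (a) and (b), the line $\omega_i$ of a point on a tail restricts to $\omega_+$. So powers of $z$ pass from the tails to the nodes as scalars.
\end{proof}

\subsection{The change of variables}

Define operators on inputs, commuting with powers of $z$, by
\[P[\phi q^k]_r=[\phi z^{rk}]_r,\qquad U_\t[\phi q^k]_r=\sum_{sm=r}[R_su_m(\phi q^k)]_s.\]
Then $P$ is a projection onto the inputs that do not depend on $q$. Case (a) of Proposition 1.1 says that $\F_1$ is annihilated by every vector field $(1-P-U_\t)f$.

\begin{lemma}
These vector fields also annihilate all the series $J_a$.
\end{lemma}

\begin{proof}
Take $f=[\phi q^k]_r$, and first let $a=1$. The derivative of $\t_1|_{q=z}$ is $-u_r(\phi q^k)|_{q=z}$. By case (c) of Proposition 1.1, the derivative of the correlator term in $J_1$ is
\[\sum_\alpha\phi^\alpha\db{\phi_\alpha\frac{L^{-kr}-z^{kr}}{1-zL},[\phi]_r}_0=u_r(\phi q^k)|_{q=z}.\]
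The two terms cancel.

In general $J_a$ involves only slots divisible by $a$. If $a\nmid r$, the vector field has no component in these slots. If $a\mid r$, apply $R_a$ to the identity just proved for slot $r/a$, with $z^a$ in place of $z$.
\end{proof}

Let $\bt^0$ be the solution of \eqref{tau} when only the degree $0$ terms of $\J$ are kept. Part (b) below is a K-theoretic relative of the change of variables that trades $\psi$-classes for $\kappa$-classes \cite{MZ}.

\begin{prop}
Modulo each $\Lambda_n$, both $\bt_r$ and $\bt^0_r$ are Laurent polynomials in $z^r$. Moreover:
\begin{enumerate}
\item[(a)] $\F_1(\t)=\F_1(\bt)$, with $z$ interpreted as in case (a);
\item[(b)] $\F_g(\t\,|\,W)=\F_g(\bt^0\,|\,W)$ for $g\geq2$, with $z$ interpreted as in case (b).
\end{enumerate}
\end{prop}

\begin{proof}
The operator $U$ never increases the slot. It strictly decreases the slot modulo $\Lambda_1$, since $\M_{0,2}(X,0)$ is empty. Hence $1-(1-P)U$ is inverted by a geometric series. Consider a path
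\[\t(\epsilon)=\mathbf p(\epsilon)+(1-\epsilon)(1-P)\t,\qquad\mathbf p(0)=P\t,\]
where
\[\frac{d\mathbf p}{d\epsilon}=-PU_{\t(\epsilon)}f,\qquad f=-\big(1-(1-P)U_{\t(\epsilon)}\big)^{-1}(1-P)\t.\]
Since $\t$ has coefficients in $\Lambda_1$, the derivative $d\mathbf p/d\epsilon$ modulo $\Lambda_{n+1}$ depends only on $\mathbf p$ modulo $\Lambda_n$. So there is a solution, which modulo each $\Lambda_n$ is polynomial in $\epsilon$ and, in slot $r$, in $z^{\pm r}$.

We have $Pf=0$ and $d\t(\epsilon)/d\epsilon=(1-P-U_{\t(\epsilon)})f$. Thus $\F_1$ and all $J_a$ are constant along the path. The endpoint $\mathbf p(1)$ does not depend on $q$ and solves \eqref{tau}. By the uniqueness proved in the appendix, it equals $\bt$. This proves (a). If $\t$ lies in slot $1$, so does the whole path.

For (b), keep only the degree $0$ terms of $U$ and $J_a$, and use case (b) of Proposition 1.1.
\end{proof}

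\subsection{Removing the Hodge bundle}

\begin{proof}[Proof of Theorem 1]
By Proposition 1.2(a), $\F_1(\t)$ is obtained by expanding the primary potential at $\bt(z)$ and replacing each power $z^k$ by an insertion of $\E^k$.

The modular forms of weights $4$ and $6$ are sections of $\E^4$ and $\E^6$ without common zeros on $\M_{1,1}$. Pull them back to the stack of one-pointed prestable curves. They do not depend on the marked point, since this holds on the dense locus of smooth curves. So they descend to unpointed curves and give $S_n$-invariant sections on every $\M_{1,n}(X,d)$. Their Koszul complex shows that, equivariantly,
\[(1-\E^4)(1-\E^6)=0.\]
Hence $(1-z^4)(1-z^6)/(1-z\E^{-1})$ is a polynomial in $z$ of degree at most $9$. Expanding at $0$ and $\infty$ gives, for any Laurent polynomial $p$,
\[p(\E)=(\Res_0+\Res_\infty)\frac{p(z)}{1-z\E^{-1}}\frac{dz}z=-\sum_\zeta\Res_\zeta\frac{p(z)}{1-z\E^{-1}}\frac{dz}z.\]

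By the string equation \cite{Lee}, adding a fixed marked point with input $1$ to a primary correlator inserts $1-\E^{-1}$. The only term of $\partial F_1$ that does not arise this way is the constant coming from $\M_{1,1}(X,0)$. The same holds with powers of $\E$ inserted. So $\mathcal D$ inserts $\E^{-1}$, and $F_1(\tau;z)$ is the primary potential with $1/(1-z\E^{-1})$ inserted. The theorem follows.
\end{proof}

\section{Example: the point target space}

Take $X=pt$ and an ordinary input. For primary $\tau$ we have $\J(\tau)=(1-q)e^{\tau/(1-q)}$, so
\[\bt(z)=(1-z)\log\frac{J_1(\t)}{1-z}.\]
Write $\chi_1(p)=\chi(\M_{1,1},p(\E))$. Proposition 1.2(a) and the string equation give
\[\F_1(\t)=\chi_1\left(\frac{e^{(1-z^{-1})\bt(z)}-1}{1-z^{-1}}\right).\]
Here $\sum_{k\geq0}\chi_1(z^k)q^k=1/((1-q^4)(1-q^6))$ and $\chi_1(z^{-1})=0$.

\subsection{Two-point invariants}

Up to cubic terms,
\[\bt(z)=\t(z)+\frac{\t(1)^2-\t(z)^2}{2(1-z)}.\]
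Therefore
\[\langle L^a,L^b\rangle_1=\chi_1\left((1-z^{-1})z^{a+b}+\frac{1-z^{a+b}}{1-z}\right).\]
In particular,
\[\left\langle\frac1{1-qL},1\right\rangle_1=\frac{1-q+\frac q{1-q}}{(1-q^4)(1-q^6)}=\frac1{(1-q^2)(1-q^3)(1-q^4)},\]
in agreement with \cite{LQ} and \cite[Section 2]{T1}.

\subsection{The logarithmic term}

By \cite{perm7}, we can write $\J(\t)=e^{\tau/(1-q)}(1-q+\bar\t(q))$ with $\bar\t(1)=0$. These are the $\tau$ and $\bar\t$ of \cite{T1}. With $t_0=\t(1)$ we get
\[\bt(1)=\tau,\qquad\bt'(1)=-\log(1-\bar\t'(1))=\log\frac{\partial\tau}{\partial t_0}.\]
The root $\zeta=1$ contributes $(5p(1)+p'(1))/24$ to $\chi_1(p)$. It therefore contributes the Dijkgraaf--Witten term $\frac1{24}\log\frac{\partial\tau}{\partial t_0}$ to $\F_1(\t)-F_1(\tau)$.

\section{Invariants of genus $g\geq2$}

We first write $\F_g(\t)$ as a finite sum of ancestor correlators, over a background that the primary potentials control. We then find these correlators inside primary potentials of higher genus.

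Let $I^h\M_{g,n}$ be the stack of pairs $(C,\gamma)$, where $\gamma$ is an automorphism of $C$ inducing $h$ on the marked points. Automorphisms act on bundles by pullback. For a bundle with eigenbundles $V_\lambda$, put $\Tr V=\sum\lambda V_\lambda$. Kawasaki's formula \cite{Kaw,perm9} reads
\begin{equation}\label{KRR}
\str_hH^*(\M_{g,n},V)=\int_{I^h\M_{g,n}}\frac{\ch\Tr V}{\ch\Tr\lambda_{-1}(\nu^\vee)}\,\mathrm{td}(I^h\M_{g,n}),
\end{equation}
where $\nu$ is the normal bundle. The same formula holds for stable maps, with virtual cycles and virtual tangent and normal bundles \cite{Ton}.

\subsection{Linear inputs}

Call an input $\s$ \emph{linear} if every $\s_r$ is a polynomial in $q$ of degree at most $1$. We need Givental's formula \cite{perm1} for the J-function of the point. Since $\M_{0,n}(X,0)=\M_{0,n}\times X$, and a $j$-cycle has trace $\Psi^j\phi$ on $\phi^{\otimes j}$, it gives for primary $\tau$
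\begin{equation}\label{J0}
\J(\tau)|_{Q=0}=(1-q)\exp\sum_{j\geq1}\frac{\Psi^j\tau_j}{j(1-q^j)}.
\end{equation}
In particular, the $g=0$ invariants determine the Adams operations on $K$.

\begin{lemma}
Let $g\geq2$, let $\s$ be linear, and let $W$ be a Hodge polynomial. Then $\F_g(\s\,|\,W)$ is determined by $F_g$ and the $g=0$ invariants.
\end{lemma}

\begin{proof}
Each $J_a(\s)/(1-z^a)$ is regular at $z=0$ and $z=\infty$. Take logarithms of the degree $0$ parts and use \eqref{J0}. Descending induction on $r$, modulo each $\Lambda_n$, shows that $\bt^0_r/(1-z^r)$ is also regular at $0$ and $\infty$. By Proposition 1.2, $\bt_r^0=a_r+b_rz^r$ with $a_r,b_r\in K\otimes\Lambda_1$.

Let $\pi:\mathcal C\to\M_{g,0}(X,d)$ be the universal curve. The map from $\M_{g,n}(X,d)$ to the fiber power $\mathcal C^n$ is a composition of contractions of trees of rational curves. It therefore pushes $\O$ forward to $\O$, equivariantly. The classes $ev_i^*\phi$ and $\omega_i$ come from the $i$th factor, and $\O^{vir}$ comes from the base. So Proposition 1.2(b) gives
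\[\F_g(\s\,|\,W)=\sum_dQ^d\chi\Big(\O^{vir}\otimes W\otimes\exp\sum_r\frac1r\Psi^r\pi_*(ev^*a_r+\omega_\pi\,ev^*b_r)\Big),\]
with $\chi$ taken on $\M_{g,0}(X,d)$. (Twistings of this kind are studied in \cite{perm11}. For the input $1$, compare \cite{ACHL}.)

We have $\E^\vee=1-\pi_*1$. Serre duality gives $\pi_*(\omega_\pi\,ev^*\phi)=-\Psi^{-1}\pi_*ev^*\Psi^{-1}\phi$. It thus suffices to know the numbers
\[\chi\Big(\O^{vir}\otimes\prod_j\Psi^{r_j}\pi_*ev^*\phi_j\Big),\qquad r_j\in\mathbb Z\setminus\{0\}.\]
For positive $r_j$ the same pushforward identifies them with the primary correlators, up to the factor $\prod r_j$. Now $\ch\Tr\Psi^rV=\sum_{\lambda,k}\lambda^rr^k\ch_kV_\lambda$. By the virtual Kawasaki formula, these numbers are quasi-polynomials in the $r_j$. Their values at positive $r_j$ determine them.
\end{proof}

\subsection{A finite ancestor expansion}

Fix $g\geq2$. Write $\db{\dots}^{anc}_g$ for correlators with background $\s$, in whose entries $q$ stands for $\bar L$. Push forward to $\M_{g,n}$, take the supertrace over the background permutation, and sum over backgrounds and degrees with the usual weights. This gives $h$-equivariant classes $\Omega_{g,n}$ with
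\begin{multline}\label{Omega}
\db{[\phi_1q^{k_1}]_{r_1},\dots,[\phi_lq^{k_l}]_{r_l}}^{anc}_g\\
=\frac1{r_1\cdots r_l}\str_hH^*\Big(\M_{g,n},\ \Omega_{g,n}(\phi_1,\dots,\phi_l)\prod_c\mathcal L_c^{k_c}\Big),
\end{multline}
where $n=\sum r_c$ and $\mathcal L_c=\prod_{i\in c}L_i$. The next lemma is an analog of the finite jet property of Eguchi and Xiong \cite{EX}.

\begin{lemma}
There is $n_0=n_0(g)$ such that an ancestor correlator vanishes whenever $n>n_0$ and all its entries are divisible by $(q-1)^2$.
\end{lemma}

\begin{proof}
By \eqref{KRR} and \eqref{Omega}, it suffices to bound $n$ when $\ch\Tr\prod_c(\mathcal L_c-1)^2$ is nonzero on some component $Z$ of $I^h\M_{g,n}$.

Let $(C,\gamma)$ be a general point of $Z$. Choose one component $C_v$ of the normalization in each $\gamma$-orbit, and let $\gamma_v$ be its first return map. Let $\bar g_v$ be the genus of $C_v/\gamma_v$ and $b_v$ the number of branch points. Let $e_v$ and $k_v$ be the numbers of free $\gamma_v$-orbits of nodal points and of marked points. The pair $(C_v,\gamma_v)$, with its special points, moves in a proper stack $Z_v$ of dimension $3\bar g_v-3+b_v+e_v+k_v$. Gluing maps $\prod Z_v$ onto $Z$.

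For a cycle $c$ that meets $C_v$ in a free orbit, $\ch\Tr(\mathcal L_c-1)$ has no constant term and comes from $Z_v$. Nonvanishing thus requires $2k_v\leq\dim Z_v$, that is,
\begin{equation}\label{dim}
k_v\leq3\bar g_v-3+b_v+e_v.
\end{equation}

Suppose $C_v$ is rational with at most two nodal points. Then \eqref{dim} forces $b_v=2$, $e_v=1$ and $k_v=0$. So $\gamma_v$ is an involution exchanging two nodal points, and $C_v$ has at most two marked points. In particular $C$ has no tails. A maximal chain of such components is reversed by the return map of each member, so it has length one. The numbers of components and nodes of $C$ are therefore bounded in terms of $g$.

Every other $C_v$ is stable with its nodal points alone. By the Hurwitz formula, the order of $\gamma_v$ and the number $b_v$ are bounded in terms of $g$. By \eqref{dim}, so is $k_v$. Finally, $C_v$ has at most $\mathrm{ord}(\gamma_v)(k_v+b_v)$ marked points.
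\end{proof}

Let $U'_\s$ be the part of $U_\s$ with $m=1$. It vanishes modulo $\Lambda_1$. So for any input $\t$ we can solve
\[\t=\s+(1-U'_\s)\bar f\]
order by order, with $\s$ linear and $\bar f$ divisible by $(q-1)^2$. This uses only $g=0$ invariants. Case (d) of Proposition 1.1 says that a descendant entry $(1-U'_\s)\bar f$ can be replaced by the ancestor entry $\bar f$. (For primary backgrounds this is the ancestor-descendant correspondence of \cite{perm7,T2}.) Taylor's formula at $\s$ gives
\begin{equation}\label{finite}
\F_g(\t)=\F_g(\s)+\sum_{l\geq1}\ \sum_{r_1+\dots+r_l\leq n_0}\frac1{l!}\db{[\bar f_{r_1}]_{r_1},\dots,[\bar f_{r_l}]_{r_l}}^{anc}_g.
\end{equation}

Let $e$ be a common multiple of the orders of all $\gamma$ occurring in $I^h\M_{g,n}$ for $n\leq n_0$. Put $\Pi(q)=(q^e-1)^{3g-2+n_0}$. By \eqref{KRR}, the correlators in \eqref{finite} depend only on their entries modulo $\Pi$.

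\subsection{Rigid curves}

Let $p\neq p'$ be odd primes and $N=pp'$. Let $T$ be the smooth projective model of $y^{p'}=x^p-1$, of genus $(p-1)(p'-1)/2$. The cyclic group $\mu_p\times\mu_{p'}$ acts on $T$ with one fixed point $\infty$, one orbit of size $p$ and one of size $p'$. All other orbits are free. An automorphism commuting with this group fixes the three branch points in the quotient $\mathbb P^1$, so it belongs to the group.

For a primitive $N$th root of unity $\eta$, let $\sigma_\eta$ be the element that acts on $T^*_\infty T$ by $\eta$. Write $T_\eta$ for the curve and $g_\eta$ for its genus. Let $\Phi_\eta$ be the spectrum of $\sigma_\eta$ on $H^0(T,\omega)$. Since $T/\mu_p$ and $T/\mu_{p'}$ are rational, each primitive $N$th root occurs once in $H^1(T)$. Thus $\Phi_\eta$ and $\overline{\Phi_\eta}$ partition the primitive $N$th roots. The holomorphic Lefschetz formula gives
\begin{equation}\label{Lef}
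1-\sum_{\theta\in\Phi_\eta}\theta^{-1}=\frac1{1-\eta}.
\end{equation}

Fix cycle lengths $r_1,\dots,r_l$ with sum $n\geq1$. Fix roots $\eta_c$ of orders $N_c=p_cp_c'$, where the $2l$ odd primes are distinct and exceed $2g+n$. Put
\[g'=g+\sum_cr_cg_{\eta_c},\qquad\Sigma_c=\{\theta:\theta^{r_c}\in\Phi_{\eta_c}\}.\]
Call an automorphism $\gamma$ of a stable curve $C$ of genus $g'$ \emph{admissible} if every element of every $\Sigma_c$ is an eigenvalue of $\gamma$ on $H^0(C,\omega)$.

\begin{lemma}
For $g\geq2$, the admissible pairs $(C,\gamma)$ are exactly the following. The curve $C$ is a stable $n$-pointed curve of genus $g$ with $r_c$ copies of $(T_{\eta_c},\infty)$ attached for each $c$. The automorphism $\gamma$ permutes these $r_c$ copies cyclically, with return map $\sigma_{\eta_c}$.

For $g=0$ and $n=1$, the only admissible pair is $(T_\eta,\sigma_\eta)$.
\end{lemma}

\begin{proof}
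The listed pairs are admissible. Conversely, let $(C,\gamma)$ be admissible, with normalization $\tilde C$ and dual graph $\Gamma$. As a representation,
\[H^0(C,\omega)=H^0(\tilde C,\omega)\oplus H_1(\Gamma,\C).\]
The sum of this representation and its conjugate is defined over $\mathbb Q$. The sets $\Sigma_c\cup\overline{\Sigma_c}$ are disjoint and Galois-stable, and they account for $2g'-2g$ of its eigenvalues. So the remaining $2g$ eigenvalues are permuted by the Galois group, and their orders have no prime factor above $2g+1$.

Fix $c$ and drop it from the notation. Write $\gamma=\alpha\beta\delta$ as a product of powers of $\gamma$, whose orders are a power of $p$, a power of $p'$, and prime to $N$. Put $\sigma=\alpha\beta$, and define $\eta'\in\mu_N$ by $(\eta')^r=\eta$. Then $\Sigma=\mu_r\Phi_{\eta'}$. So the eigenvalues of $\sigma$ on $H^0(C,\omega)$ other than $1$ are the elements of $\Phi_{\eta'}$, each with multiplicity $r$.

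No two of these are conjugate, so $\sigma$ acts trivially on $H_1(\Gamma,\C)$. Also, $\sigma$ preserves each component of $\tilde C$ of positive genus. Otherwise its spectrum would contain a coset of $\mu_p$ or $\mu_{p'}$ in $\mu_N$, and hence an element of prime order.

Let $T'$ be a component of $\tilde C$ such that $\sigma$ acts nontrivially on $H^1(T')$. Its genus is at least $g_\eta\geq2$. So its automorphisms act faithfully on $H^1(T')$, and $\sigma$ has order $N$ on $T'$. The invariants of $\alpha$, $\beta$ and $\sigma$ in $H^1(T')$ coincide, so the three quotient curves have the same genus. By the Hurwitz formula this genus is $0$ or $1$. If it were $1$, both $T'/\alpha$ and $T'/\beta$ would be unramified over $T'/\sigma$. Then $T'$ would be unramified too, and would have genus $1$. So the quotients are rational.

Consequently the spectrum of $\sigma$ on $H^0(T',\omega)$ is $\Phi_{\eta'}$ with some multiplicity $m\geq1$. The primitive $N$th roots sum to $1$, so by the topological Lefschetz formula $\sigma$ has $2-m$ fixed points. By \eqref{Lef}, its holomorphic Lefschetz number is $1-m+m/(1-\eta')$. This is not real, so a fixed point exists. Hence $m=1$, and $\sigma$ acts by $\eta'$ at its unique fixed point.

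In the same way, $\alpha$ and $\beta$ have $p'+1$ and $p+1$ fixed points. So $T'\to T'/\sigma$ has three branch points, of orders $N,p,p'$. The local monodromies multiply to $1$, so the first determines the other two. Thus $(T',\sigma)\cong(T,\sigma_{\eta'})$, and there are exactly $r$ such components.

The automorphism $\delta$ permutes these components. Its return maps commute with $\sigma$ and have order prime to $N$, so they are trivial. Its spectrum on each nontrivial eigenspace of $\sigma$ is $\mu_r$. So it acts as one $r$-cycle, and $\gamma^r$ acts on each copy as $\sigma_{\eta'}^r=\sigma_\eta$.

Doing this for all $c$ gives $n$ components of total genus $g'-g$. The genera of the other components and $b_1(\Gamma)$ therefore add up to $g$. Remove one of the $n$ components from $\Gamma$. A loop, or a piece attached by several edges, uses $j\geq2$ nodal points of that component and contributes at least $j/2$ to $b_1(\Gamma)$. A piece attached by one edge has positive genus by stability. It either contains another of the $n$ components or contributes to $g$. So the component has at most $2g+n-1$ nodal points.

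These points form a $\sigma$-invariant set of size less than $p$ and $p'$, which is therefore contained in $\{\infty\}$. Since $C$ is connected, both statements follow.
\end{proof}

Only finitely many spectra occur for automorphisms acting on $\E$ over $\M_{g'}$. They are separated by the constant terms of the classes $\ch\Tr\Psi^j\E^\vee$, $1\leq j\leq g'$, and the remaining terms are nilpotent. By interpolation there is a Hodge polynomial $W_{\mathbf r,\boldsymbol\eta}$ for which $\ch\Tr W_{\mathbf r,\boldsymbol\eta}$ is $1$ on the admissible components of the inertia stack and $0$ on the others. It does not depend on $X$. Write $W_\eta$ for this polynomial in the case $g=0$, $n=1$.

Let $G^{\alpha\beta}$ be the inverse of the matrix $(\phi_\alpha,\phi_\beta)+\db{\phi_\alpha,\phi_\beta}_0$, with background $\s$. Define the gradient
\[\nabla_\eta=\sum_{\alpha,\beta}\phi_\alpha G^{\alpha\beta}\,\partial_{\phi_\beta}\F_{g_\eta}(\s\,|\,W_\eta),\]
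where the derivative is taken in $\s_1$. From now on $n\leq n_0$, and all primes exceed both $2g+n_0$ and $e$. Then $1-\eta q$ is invertible modulo $\Pi$.

\begin{prop}
\[\F_{g'}(\s\,|\,W_{\mathbf r,\boldsymbol\eta})=\db{\left[\frac{R_{r_1}\nabla_{\eta_1}}{1-\eta_1q}\right]_{r_1},\dots,\left[\frac{R_{r_l}\nabla_{\eta_l}}{1-\eta_lq}\right]_{r_l}}^{anc}_g.\]
\end{prop}

\begin{proof}
Let $\Delta_\eta$ be the determinant of $1-\sigma_\eta$ on the cotangent space of $\M_{g_\eta,1}$ at $(T_\eta,\infty)$. It is nonzero because $(T_\eta,\sigma_\eta)$ is rigid. Put
\[w_\eta=\sum_{\alpha,\beta}\phi_\alpha G^{\alpha\beta}\,\mathrm{tr}\big(\sigma_\eta,\ \Omega_{g_\eta,1}(\phi_\beta)|_{(T_\eta,\infty)}\big).\]
Apply \eqref{KRR} to $W_\eta\,\Omega_{g_\eta,1}(\phi_\beta)$. By Lemma 3.3, only the triple $(T_\eta,\infty,\sigma_\eta)$ contributes, and it has $N$ automorphisms. Thus $\nabla_\eta=w_\eta/(N\Delta_\eta)$.

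The left-hand side of the proposition is $\chi(\M_{g'},W_{\mathbf r,\boldsymbol\eta}\,\Omega_{g',0})$. By \eqref{KRR}, it is an integral over the admissible components. By Lemma 3.3, gluing maps $I^h\M_{g,n}$ onto these components with degree $\prod r_cN_c$. Indeed, a preimage is a choice, for each $c$, of a first copy and of its identification with $(T_{\eta_c},\sigma_{\eta_c})$.

The normal bundle consists of that of $I^h\M_{g,n}$, the deformations of the attached curves, and the smoothings of the $n$ nodes. The last two contribute
\[\prod_c\Delta_{\eta_c}\,(1-\eta_c\ch\Tr\mathcal L_c)\]
to the denominator of \eqref{KRR}.

For the numerator we use the splitting axiom. Over a node of the stabilized curve, a stable map has a chain of rational curves. Inclusion-exclusion over the nodes of this chain contracts the classes $\Omega$ of the two sides with the tensor $G^{\alpha\beta}$ \cite{WDVV,Lee}. For an orbit of $r$ nodes, the $r$ inclusion-exclusion complexes form a norm. As in the proof of Proposition 1.1, the trace is then computed on one chain and one copy of $T_\eta$, with $R_r$ applied. (This is the permutation-equivariant splitting axiom of \cite[Section 1.2]{T3}.) Hence $\ch\Tr\Omega_{g',0}$ pulls back to
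\[\ch\Tr\Omega_{g,n}(R_{r_1}w_{\eta_1},\dots,R_{r_l}w_{\eta_l}).\]
The factors $N_c\Delta_{\eta_c}$ turn $w_{\eta_c}$ into $\nabla_{\eta_c}$. Now \eqref{KRR} for $\M_{g,n}$ and \eqref{Omega} give the right-hand side.
\end{proof}

\subsection{Proof of Theorem 2}

Take the coefficients of the linear input $\s$ to be independent parameters.

\begin{lemma}
Let $H$ be a set of $\rho\deg\Pi$ roots $\eta$ as above, with pairwise coprime orders. For every $r$, the determinant of the vectors
\[\frac{R_r\nabla_\eta}{1-\eta q}\in K\otimes\Lambda[q]/(\Pi),\qquad\eta\in H,\]
is not a zero divisor in $\Lambda$.
\end{lemma}

\begin{proof}
It suffices to show that the determinant is nonzero at $Q=0$. We may take $r=1$ and restrict to primary $\s=\tau$.

In degree $0$, the moduli space is $\M_{g_\eta}\times X$. On it $\O^{vir}=\lambda_{-1}(\E\otimes T^*X)$ and $\pi_*ev^*\phi=(1-\E^\vee)\phi$. The formula in the proof of Lemma 3.1, together with \eqref{KRR}, gives
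\[\F_{g_\eta}(\tau\,|\,W_\eta)|_{Q=0}=\chi(X,b_\eta\exp y_\eta),\qquad y_\eta=\sum_j\frac1j\Big(1-\sum_{\theta\in\Phi_\eta}\theta^{-j}\Big)\Psi^j\tau_j.\]
Here $b_\eta$ is a nonzero multiple of $\prod_{\theta\in\Phi_\eta}\lambda_{-\theta}(T^*X)$. It has nonzero rank, so it is invertible. Up to an invertible operator that does not depend on $\eta$, we get $\nabla_\eta=b_\eta\exp y_\eta$.

The sets $\Phi_\eta$ are disjoint and do not contain $1$. So the sequences $j\mapsto1-\sum_\theta\theta^{-j}$ are linearly independent. Each $\Psi^j$ is invertible on $K$. Hence the linear map $\tau\mapsto(y_\eta)\in K^H$ is onto, and the tuples $(b_\eta\exp y_\eta)$ fill an open subset of $K^H$.

It remains to find one tuple $(v_\eta)\in K^H$ for which the vectors $v_\eta/(1-\eta q)$ form a basis. Any $\deg\Pi$ of the functions $1/(1-\eta q)$ are independent modulo $\Pi$, because a combination of them has a numerator of degree less than $\deg\Pi$. So we let $(v_\eta)$ repeat each basis vector of $K$ exactly $\deg\Pi$ times.
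\end{proof}

\begin{proof}[Proof of Theorem 2]
Choose sets $H_1,\dots,H_{n_0}$ as in Lemma 3.4, with all primes distinct. Put $B=g+n_0\max g_\eta$. These choices depend only on $g$ and $\rho$.

By Lemma 3.1, the given data determine $\F_g(\s)$ and all $\nabla_\eta$. They also determine the left-hand side of Proposition 3.1 whenever $\sum r_c\leq n_0$ and $\eta_c\in H_c$. By Lemma 3.4, Cramer's rule in each entry then gives every ancestor correlator with $n\leq n_0$, as a power series in $Q$ and $\s$. Substituting these series in \eqref{finite} gives $\F_g(\t)$.
\end{proof}

\subsection{Why the genus is raised}

A \emph{theory up to genus $g$} is a family of classes $\Omega_{g',n}\in K^0([\M_{g',n}/S_n])\otimes\C$, $g'\leq g$, that is compatible with forgetful maps and multiplicative under gluing maps. Its invariants are defined as for the point, with $\Omega$ in place of the structure sheaf. The examples below concern these axioms only. We do not claim that they come from varieties.

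\begin{prop}
For every $g\geq2$ there is a theory up to genus $g$ that agrees with the point in genus $<g$, has the same ordinary primary invariants, and has a different value of $\langle L^2\rangle_g$. For $g=4$, it can be chosen to have the same permutation-equivariant primary invariants.
\end{prop}

\begin{proof}
Let $\gamma$ be an automorphism of a smooth curve $C$ of genus $g$. Push a suitable combination of characters forward along $B\langle\gamma\rangle\to\M_g$. This gives a class $\kappa_\gamma$, supported away from the boundary, with $\chi(\kappa_\gamma\otimes V)=\mathrm{tr}(\gamma,V|_C)$ for all $V$. For two such automorphisms, let $\Omega_{g,n}$ be the pullback of $1+\kappa_\gamma-\kappa_{\gamma'}$, and let $\Omega=1$ in lower genus. This is a theory up to genus $g$.

The class $\kappa_\gamma$ contributes $\prod_cr_c^{-1}\str(\gamma^{r_c},H^*(C,\O))$ to a primary correlator. It contributes $\str(\gamma,H^*(C,\omega^2))$ to $\langle L^2\rangle_g$. By the Lefschetz formula, a pair of fixed points with rotations $\zeta,\zeta^{-1}$ adds $1$ to the supertrace on $H^*(\O)$. It adds $-(1+\zeta+\zeta^{-1})$ to the supertrace on $H^*(\omega^2)$.

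Let $a=1$ for even $g$, and $a=2$ for odd $g$. Let $\gamma$ be an involution with $2a$ fixed points. Let $\gamma'$ generate the group of a $\mathbb Z/4$-cover of $\mathbb P^1$ with local monodromies $1,3,2$ taken $a$, $a$ and $g+3-3a$ times. Both have supertrace $a$ on $H^*(\O)$. Their supertraces on $H^*(\omega^2)$ are $a$ and $-a$.

For $g=4$, let $\gamma$ generate the group of a $\mathbb Z/5$-cover of $\mathbb P^1$ with local monodromies $1,1,4,4$, and let $\gamma'=\gamma^2$. Every nontrivial power of $\gamma$ has supertrace $2$ on $H^*(\O)$. The supertraces of $\gamma$ and $\gamma'$ on $H^*(\omega^2)$ differ.
\end{proof}

\section*{Appendix: An iteration for $\bt(z)$}

Consider primary inputs $\tau$ whose coefficients are rational functions of $z$. With $\mu$ the M\"obius function, define
\[\Theta(\tau)_a=\tau_a+(1-z^a)\sum_{j\geq1}\frac{\mu(j)}j\,\frac{\Psi^j\big(J_{aj}(\t)-J_{aj}(\tau)\big)}{1-z^{aj}}.\]
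The sum is finite modulo each $\Lambda_n$.

\begin{prop*}
Equation \eqref{tau} has a unique solution $\bt$, and $\Theta^n(0)\equiv\bt$ modulo $\Lambda_{n+1}$. The same holds for $\bt^0$ when only degree $0$ terms are kept.
\end{prop*}

\begin{proof}
By \eqref{J0}, the part of $J_a(\tau)$ that has degree $0$ and is linear in $\tau$ equals
\[(1-z^a)\sum_{j\geq1}\frac{\Psi^j\tau_{aj}}{j(1-z^{aj})}.\]
By M\"obius inversion, the operator applied to $J(\t)-J(\tau)$ in the definition of $\Theta$ is the inverse of this linear map. So the fixed points of $\Theta$ are exactly the solutions of \eqref{tau}. Moreover, every term of $\Theta(\tau)$ that involves $\tau$ also involves $Q$ or a second factor of $\tau$. Hence $\tau\equiv\tau'$ modulo $\Lambda_n$ implies $\Theta(\tau)\equiv\Theta(\tau')$ modulo $\Lambda_{n+1}$. The proposition follows.
\end{proof}

\end{document}
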